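# The finite-degree phase boundary of tree correlation testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-sided correlation testing for Poisson Galton–Watson trees with density $\lambda$ and sampling parameters $s,s'$. Testing was known to be impossible when $ss'\le\alpha$, where $\alpha$ is Otter's constant, and possible when $ss'>\alpha$ and $\lambda$ exceeds an unspecified $\lambda_0(s,s')$. We characterize the phase boundary at every $\lambda$ by a fractional-moment equation and draw three conclusions. First, $\lambda_0$ can be replaced by an absolute constant, so Otter's threshold is exact at finite degree. Second, the conjecture of Maier and Massoulié that $ss'>\alpha$ and $\lambda ss'>1$ suffice is false. Third, that conjecture is true when $ss'\ge 5/8$.

## 1. Introduction

### The model

Fix $\lambda>0$ and $s,s'\in(0,1]$, and put
$$a=\lambda s,\qquad b=\lambda s',\qquad \rho=ss',\qquad m=\lambda ss'.$$
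Note that $ab=\lambda m$.

Under $Q$, the trees $t,t'$ are independent Poisson Galton–Watson trees with means $a,b$. Under $P$, the root is *common*. Each common vertex has independent Poisson numbers of common children (mean $m$), children in $t$ only (mean $a-m$), and children in $t'$ only (mean $b-m$). Children of the last two kinds start independent Galton–Watson trees with mean $a$ and $b$, respectively.

One observes the first $d$ generations $t_d,t'_d$ as elements of $\mathcal X_d$, the set of finite unlabeled rooted trees of depth at most $d$. Let $\mathcal F_d=\sigma(t_d,t'_d)$, let $L_d=dP/dQ$ on $\mathcal F_d$, and let $\mathrm{KL}_d=E_P\log L_d$. Testing is **feasible** if there are events $A_d\in\mathcal F_d$ with
$$Q(A_d)\to0,\qquad \liminf_d P(A_d)>0.$$

Let $|\beta|$ be the number of vertices of a tree $\beta$. Put $T_d(x)=\sum_{\beta\in\mathcal X_d}x^{|\beta|}$ and $T(x)=\lim_dT_d(x)=x+x^2+2x^3+\cdots$. The radius of convergence of $T$ is Otter's constant $\alpha=0.33832\ldots$, and $T(\alpha)=1$ [10].

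### Previous results

For $s=s'$, Ganassali, Lelarge and Massoulié [2] proved that feasibility is equivalent to "$m>1$ and $\mathrm{KL}_d\to\infty$", and that it yields polynomial-time graph alignment. Their bounds identify the boundary as $m=1$ for mean degrees $1\le a\le1.178$, which is the part of that curve with $\rho\gtrsim0.72$ (see [3]).

Ganassali, Massoulié and Semerjian [3] proved, for $s=s'$, that testing is infeasible when $\rho\le\alpha$, and feasible when $\rho>\alpha$ and $\lambda$ is large enough *depending on $\rho$*.

Maier and Massoulié [1] extended the equivalence, the algorithm and this threshold result to all $s,s'$, under a condition $\lambda>\lambda_0(s,s')$. They asked for the least $\lambda_0$, and conjectured that $m>1$ suffices whenever $\rho>\alpha$ [1, Remark 4.12].

The other alignment algorithms that reach Otter's threshold need a sufficiently large degree depending on the correlation [4], or a diverging degree [5]. To my knowledge, no finite $\lambda$ was known at which the threshold equals $\alpha$, and no infeasible point with $m>1$ and $\rho>\alpha$ was known.

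### New results

**Theorem 1.** There are absolute constants $\lambda_*<\infty$ and $\varepsilon_*>0$ such that:

- **(a)** If $\lambda\ge\lambda_*$, testing is feasible if and only if $ss'>\alpha$.
- **(b)** If $\lambda\le4$ and $ss'\le\alpha+\varepsilon_*$, testing is infeasible.
- **(c)** If $ss'\ge5/8$, testing is feasible if and only if $\lambda ss'>1$.

Since $4\alpha>1$, part (b) disproves the conjecture of [1]. It fails, for example, in the symmetric model with mean degree $2$.

The proofs rest on a description of the whole boundary. Define
$$\Lambda_d(\theta)=m\,E_P(L_d/\lambda)^\theta=m\lambda^{-\theta}E_QL_d^{1+\theta},\qquad \Lambda=\sup_d\Lambda_d,\qquad \Gamma=\min_{0\le\theta\le1}\Lambda(\theta).$$

**Theorem 2.** On the parameter space $(0,\infty)\times(0,1]^2$:

- **(a)** Testing is feasible if and only if $\Gamma>1$.
- **(b)** For fixed $\lambda$, the ratio $\Gamma/(ss')$ is nondecreasing in $s$ and in $s'$.
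- **(c)** Both $\{\Gamma>1\}$ and $\{\Gamma<1\}$ are open.

Consequently, a point with $ss'<1$ lies on the phase boundary if and only if $\Gamma=1$.

We have $\Lambda(0)=m$, and $\Lambda(1)=T(\rho)$ by [1, Corollary 4.8]. The two previously known obstructions, $m\le1$ and $\rho\le\alpha$, are therefore the endpoint cases of Theorem 2. Theorem 1(b) comes from an interior exponent.

**Corollary 3.** If $m>1$ and $\mathrm{KL}_d>\log(1/\rho)$ for some $d$, then testing is feasible.

Indeed, Jensen's inequality gives $\Lambda_d(\theta)\ge m^{1-\theta}(\rho e^{\mathrm{KL}_d})^\theta>1$ on $[0,1]$. In particular, $\mathrm{KL}_d$ stays bounded in the counterexamples of Theorem 1(b).

**Graph alignment.** Whenever tree testing is feasible, the polynomial-time algorithm MPAlign achieves one-sided partial alignment of the corresponding correlated Erdős–Rényi graphs ([2, Theorem 2]; [1, Theorem 1.1(i)]). That is, with high probability it matches a positive fraction of the vertices correctly and a vanishing fraction incorrectly.

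By Theorem 1 this now holds for all $ss'>\alpha$ at any fixed $\lambda\ge\lambda_*$, and for all $m>1$ when $ss'\ge5/8$. In the symmetric model, partial recovery is impossible for $m\le1$ [6]. That model therefore has no computational gap when $s^2\ge5/8$.

## 2. Preliminaries

Unless stated otherwise, $\|\cdot\|_p$ is the $L^p(Q)$ norm. To sum over vertices, we order siblings uniformly at random.

Since $(L_d)$ is a $Q$-martingale, $\Lambda_d(\theta)$ is nondecreasing in $d$ for every $\theta\ge0$. It is a countable sum of nonnegative continuous functions of $(\lambda,s,s',\theta)$. So $\Lambda_d$ and $\Lambda$ are lower semicontinuous, the minimum defining $\Gamma$ is attained, and $\Gamma$ is lower semicontinuous. In particular, $\{\Gamma>1\}$ is open.

Put $\Gamma_d=\min_{[0,1]}\Lambda_d$. The sets $\{\theta\in[0,1]:\Lambda_d(\theta)\le\sup_n\Gamma_n\}$ are nested, nonempty and compact. Hence $\Gamma=\sup_d\Gamma_d$.

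Let $c,c'$ be the root degrees, and let $t^u$ be the subtree rooted at $u$. The likelihood recursion [1, Proposition 4.3] states that $L_0=1$ and $L_{d+1}=\mathcal RL_d$, where
$$(\mathcal Rg)(t,t')=e^m\sum_{\mathcal M}(1-s')^{c-|\mathcal M|}(1-s)^{c'-|\mathcal M|}\prod_{(u,v)\in\mathcal M}\frac{g(t^u,t'^v)}{\lambda}.\tag{1}$$
The sum is over partial matchings between the children of the two roots, and $0^0=1$.

Let $u\in t$ and $v\in t'$ have depth $n$, with ancestral lines $u_0,\dots,u_n=u$ and $v_0,\dots,v_n=v$. Cutting the edges of these lines leaves the tree pairs
$$\omega_i=(t^{u_i}\setminus t^{u_{i+1}},\ t'^{v_i}\setminus t'^{v_{i+1}})\quad(i<n),\qquad \omega_n=(t^u,t'^v).$$
For $n=1$, the terms of (1) with $(u,v)\in\mathcal M$ add up to
$$\lambda^{-1}(\mathcal Rg)(\omega_0)\,g(\omega_1).\tag{2}$$
Dropping the other terms and iterating gives, for any $u,v$ of depth $n$,
$$L_n(t,t')\ge\prod_{i=0}^{n-1}\frac{L_{n-i}(\omega_i)}\lambda.\tag{3}$$

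Applying the Mecke formula [7, Theorem 4.1] $n$ times gives, for $F\ge0$,
$$E_P\sum_{u=v\text{ common, of depth }n}F(\omega_0,\dots,\omega_n)=m^n\int F\,dP^{\otimes(n+1)},\tag{4}$$
$$E_Q\sum_{u,v\text{ of depth }n}F(\omega_0,\dots,\omega_n)=(ab)^n\int F\,dQ^{\otimes(n+1)}.\tag{5}$$

## 3. The criterion: proof of Theorem 2(a) and (b)

### If $\Gamma\le1$, testing is infeasible

Choose $\theta$ with $\Lambda(\theta)\le1$, and suppose $Q(A_d)\to0$. If $\theta>0$, then $(L_d)$ is bounded in $L^{1+\theta}$, and Hölder's inequality gives $P(A_d)\to0$.

If $\theta=0$, then $m\le1$, so the common tree is almost surely finite. Let $H_k$ be the event that it reaches depth $k$. Off $H_k$, the trees continue below depth $k$ as they do under $Q$. Hence
$$P(A_d)\le P(H_k)+E_P\,Q(A_d\mid\mathcal F_k)=P(H_k)+E_Q[L_k1_{A_d}].$$
Let $d\to\infty$ and then $k\to\infty$.

### If $\Gamma>1$, testing is feasible

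We use an embedded branching process, as in Chernoff's theorem for branching random walks [11]. Fix $d\ge1$ and $\eta>0$ with $e^{-\eta}\Gamma_d>1$. In particular, $m>1$.

**Step 1: exponents above one impose no constraint.** We have $P(c=c'=j)\ge e^{-a-b}m^j/j!$. On this event, the perfect matchings in (1) give $L_1\ge j!\lambda^{-j}$. Summing over $j$ shows that $\Lambda_d(\theta)\ge\Lambda_1(\theta)=\infty$ for all $\theta>1$. Thus $Y=\log(L_d/\lambda)-\eta$ satisfies
$$m\inf_{\theta\ge0}E_Pe^{\theta Y}\ge e^{-\eta}\Gamma_d>1.$$

For arbitrary i.i.d. real random variables, Cramér's theorem [8] states that
$$\lim_n\tfrac1n\log\Pr(Y_1+\dots+Y_n\ge0)=\inf_{\theta\ge0}\log Ee^{\theta Y_1}.$$
We can therefore fix $n$ such that $e^{\eta n}\ge2\lambda^d$ and $m^nq>1$, where
$$q=P^{\otimes n}\Big(\prod_{i<n}\frac{L_d(\omega_i)}\lambda\ge e^{\eta n}\Big).$$

**Step 2: a supercritical process.** Put $\ell=n+d$. Call a common vertex at depth $k\ell$ *good* if
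$$\prod_{i=r\ell}^{r\ell+n-1}\frac{L_d(\omega_i)}\lambda\ge e^{\eta n}\qquad\text{for }r=0,\dots,k-1.$$
The $r$th condition depends only on the first $\ell$ generations below the ancestor at depth $r\ell$. So the numbers $G_k$ of good vertices form a Galton–Watson process. Its offspring variance is finite, and by (4) its mean is $M=m^\ell q>1$. Hence $E_PG_k=M^k$ and $E_PG_k^2\le CM^{2k}$, with $C$ independent of $k$.

**Step 3: passing to the full depth.** For $i<k\ell$, let $d_i=d$ if $(i\bmod\ell)<n$, and $d_i=0$ otherwise. Then $d_i\le k\ell-i$. For a common vertex $u$ at depth $k\ell$, put
$$U(u)=\prod_{i<k\ell}\frac{L_{d_i}(\omega_i)}{L_{k\ell-i}(\omega_i)}.$$
For $j\le j'$ and $A\in\mathcal F_j$, we have $E_P[1_AL_j/L_{j'}]\le E_Q[1_AL_j]=P(A)$. That is, $E_P[L_j/L_{j'}\mid\mathcal F_j]\le1$. Goodness depends on $\omega_i$ only up to depth $d_i$, so (4) gives
$$E_P\sum_{u\text{ good}}U(u)\le M^k.$$

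Let $G'_k$ count the good vertices with $U\le2$. Then $E_PG'_k\ge M^k/2$, and
$$P(G'_k>0)\ge\frac{(E_PG'_k)^2}{E_PG_k^2}\ge\frac1{4C}.$$
On this event, (3) gives $L_{k\ell}\ge\frac12(e^{\eta n}\lambda^{-d})^k\ge2^{k-1}$. On the other hand, $Q(L_{k\ell}\ge2^{k-1})\le2^{1-k}$. Using the event $\{L_{k\ell}\ge2^{k-1}\}$ at all depths in $[k\ell,(k+1)\ell)$ proves feasibility.

### Monotonicity

Keep each edge of $t$ independently with probability $r$, and retain the component of the root. By Poisson thinning, this maps the laws $P,Q$ with parameters $(\lambda,s,s')$ to those with parameters $(\lambda,rs,s')$. By data processing, $\Lambda_d(\theta)/\rho=\lambda^{1-\theta}E_QL_d^{1+\theta}$ is nondecreasing in $s$. The same holds for $s'$. This proves (b). ∎

## 4. Stability: proof of Theorem 2(c)

It remains to show that $\{\Gamma<1\}$ is open. Suppose $\Lambda(\theta)<1$ at a parameter point $z_0$. For $\theta=0$ and $\theta=1$ this says $m<1$ and $\rho<\alpha$, which are open conditions. So let $p=1+\theta\in(1,2)$. All constants below are uniform near $z_0$.

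**Step 1: $\mathcal R$ is smooth on $L^p$.** Write $\mathcal Rg=\sum_j\mathcal R_j(g,\dots,g)$, where
$$\mathcal R_j(g_1,\dots,g_j)=\frac{e^m}{j!\lambda^j}\sum(1-s')^{c-j}(1-s)^{c'-j}\prod_{i=1}^jg_i(t^{u_i},t'^{v_i}).$$
The sum is over ordered $j$-tuples of distinct children on each side. Given the root degrees, the factors $g_i$ in each product are independent under $Q$. The falling factorial $(c)_j$ satisfies
$$E\,(c)_j^p=a^jE\,(c+j)_j^{p-1}\le a^j(j!)^{p-1}E\,2^{c+j}=e^a(2a)^j(j!)^{p-1}.$$
Minkowski's inequality, applied conditionally on $c,c'$, therefore gives
$$\|\mathcal R_j(g_1,\dots,g_j)\|_p\le K^{j+1}(j!)^{1-2/p}\prod_i\|g_i\|_p$$
for a constant $K$.

Since $p<2$, the map $\mathcal R$ and its first two derivatives are bounded on every ball of $L^p$. The same then holds for each iterate $\mathcal R^k$. So for $g$ in a fixed ball and $\|\Delta\|_p\le1$,
$$\|\mathcal R^k(g+\Delta)-\mathcal R^kg-(\mathcal R^k)'(g)\Delta\|_p\le C_k\|\Delta\|_p^2.\tag{6}$$

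It also follows that $\|L_n\|_p$ and $\|L_n-L_d\|_p$ are continuous in the parameters, for fixed $n,d$. Their $p$th powers are countable sums of continuous terms. The bound above with an exponent $p'\in(p,2)$, together with Hölder's inequality, makes the tails of these sums locally uniformly small.

**Step 2: the linear term.** Let $\Delta=L_n-L_d$ with $n\ge d$. We claim that
$$\|(\mathcal R^k)'(L_d)\Delta\|_p^p\le4\,\Lambda_{d+k}(\theta)^k\,\|\Delta\|_p^p.\tag{7}$$
By (2) and the chain rule,
$$(\mathcal R^k)'(L_d)\Delta=\sum_{u,v\text{ of depth }k}W_{uv}\,\Delta(t^u,t'^v),\qquad W_{uv}=\prod_{i<k}\frac{L_{d+k-i}(\omega_i)}\lambda.$$

Given $\mathcal F_d$, the continuation of either tree alone has the same law under $P$ and $Q$. Hence
$$E_Q[\Delta\mid t_d,t']=E_Q[\Delta\mid t,t'_d]=0.$$
Now condition on the first $d+k$ generations of both ordered trees. The weights $W_{uv}$ are then fixed, and the subtrees $t^u,t'^v$ are all independent. Each $\Delta(t^u,t'^v)$ is centered in either argument when the other is held fixed.

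The von Bahr–Esseen inequality [9] states that $E|\sum X_i|^p\le2\sum E|X_i|^p$ for independent centered variables and $1\le p\le2$. Apply it to the sum over $u$ given $t'$, and then to each sum over $v$ given $t$. With (5), the left side of (7) is at most
$$4E_Q\sum_{u,v}W_{uv}^p|\Delta(t^u,t'^v)|^p=4\|\Delta\|_p^p\prod_{i=1}^k\big(ab\,\lambda^{-p}\|L_{d+i}\|_p^p\big).$$
The $i$th factor equals $\Lambda_{d+i}(\theta)$, which proves (7).

**Step 3: iteration.** At $z_0$, let $A=\sup_n\|L_n\|_p<\infty$. The martingale $(L_n)$ converges in $L^p$ there. Still at $z_0$, choose in turn:

- $r$ with $m\lambda^{-\theta}A^p<r<1$;
- $k$ with $4r^k\le4^{-p}$;
- $\delta\in(0,1)$ with $m\lambda^{-\theta}(A+\delta)^p<r$ and $C_k\delta\le1/4$, where $C_k$ corresponds to the ball of radius $A+1$;
- $d$ with $\|L_{d+k}-L_d\|_p<\delta/2$.

By continuity, throughout a neighborhood of $z_0$,
$$\|L_d\|_p<A+1,\qquad m\lambda^{-\theta}(\|L_d\|_p+\delta)^p<r,\qquad\|L_{d+k}-L_d\|_p<\delta/2.$$
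In particular, $\Lambda_{d+k}(\theta)<r$ there. If $n\ge d$ and $\|L_n-L_d\|_p\le\delta$, then (6) and (7) give
$$\|L_{n+k}-L_d\|_p\le\|L_{n+k}-L_{d+k}\|_p+\frac\delta2\le\frac\delta4+C_k\delta^2+\frac\delta2\le\delta.$$
By induction, $\|L_{d+jk}-L_d\|_p\le\delta$ for all $j$. Hence $\Lambda(\theta)\le r<1$ on the whole neighborhood. ∎

## 5. The Otter surface $\rho=\alpha$

### Diagonalization

We recall the diagonalization of $L_d$ from [3, Theorem 4] and [1, Theorem 4.7], written with multiple Poisson integrals [7, Chapters 12 and 18].

Let $\nu_d$ be the law of $t_d$. The root subtrees of $t_{d+1}$ form a Poisson process $\xi$ on $\mathcal X_d$ with intensity $a\nu_d$. Let $J_j$ be $a^{-j/2}$ times its $j$-fold Wiener–Itô integral. For $\gamma\in\mathcal X_{d+1}$ with root subtrees $\beta_1,\dots,\beta_j$, write $\deg\gamma=j$, and let $\gamma!$ be the product of the factorials of their multiplicities. Define
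$$f_{0,\bullet}=1,\qquad f_{d+1,\gamma}=(\gamma!)^{-1/2}J_j(f_{d,\beta_1}\otimes\dots\otimes f_{d,\beta_j}).\tag{8}$$
Define $\nu'_d,J'_j,f'_{d,\beta}$ in the same way for $t'$.

By the chaos decomposition, $(f_{d,\beta})_\beta$ is an orthonormal basis of $L^2(\nu_d)$. The cited theorems state that, for $\rho<1$,
$$L_d=\sum_{\beta\in\mathcal X_d}\rho^{(|\beta|-1)/2}f_{d,\beta}\otimes f'_{d,\beta}\qquad\text{in }L^2(Q).\tag{9}$$

To check this form, take a finitely supported $z$ and put $g=a^{-1/2}\sum_\beta z_\beta f_{d,\beta}$. The variable $\mathcal E_z=e^{-a\int g\,d\nu_d}\prod_{x\in\xi}(1+g(x))$ has chaos expansion $\sum_\gamma z^\gamma f_{d+1,\gamma}/\sqrt{\gamma!}$. Define $g'$ and $\mathcal E'_{z'}$ likewise for $t'$. The Poisson generating functional and (9) at depth $d$ give
$$E_P[\mathcal E_z\mathcal E'_{z'}]=\exp\big(mE_P[g(t_d)g'(t'_d)]\big)=\exp\sum_\beta\rho^{|\beta|/2}z_\beta z'_\beta.$$
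Comparing coefficients gives (9) at depth $d+1$.

Write $q_\beta=\alpha^{|\beta|}$. The *Boltzmann law* on $\mathcal X_{d+1}$ gives $\gamma$ probability $q_\gamma/T_{d+1}(\alpha)$. Under this law, the multiplicities $N_\tau$, $\tau\in\mathcal X_d$, of the root subtrees are independent and geometric:
$$\Pr(N_\tau\ge n)=q_\tau^n.\tag{10}$$
This is the factorization $T_{d+1}(x)=x\prod_{\tau\in\mathcal X_d}(1-x^{|\tau|})^{-1}$. By induction, it also shows that $T_d(x)<\infty$ for $0\le x<1$.

### Which points of the surface are critical

Let $\rho=\alpha$. By (9), $\alpha\|L_d\|_2^2=T_d(\alpha)\uparrow1$. So $L_d$ converges in $L^2$ to a limit $L$, and $\mu=\alpha L^2Q$ is a probability measure. Put
$$h=E_\mu\log L=\alpha E_Q[L^2\log L]\in(-\infty,\infty].$$

**Lemma 4.** At $\rho=\alpha$, we have $\Gamma=1$ if $h\le\log\lambda$, and $\Gamma<1$ if $h>\log\lambda$.

*Proof.* For $x\in[0,1]$ we have $\Lambda(1-x)=E_\mu(L/\lambda)^{-x}$, which equals $1$ at $x=0$. If $h\le\log\lambda$, Jensen's inequality shows that it is always at least $1$.

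As $x\downarrow0$, the quotient $((L/\lambda)^{-x}-1)/x$ decreases to $-\log(L/\lambda)$, and it is integrable at $x=1$. By monotone convergence, $(\Lambda(1-x)-1)/x\to\log\lambda-h$. This gives the second claim. ∎

## 6. Small degree: proof of Theorem 1(b)

Let $\rho=\alpha$ and $\lambda\le4$. We show that $h>\log\lambda$, and may assume $h<\infty$.

Let $F=f_{d+1,\gamma}$ and $j=\deg\gamma$. Then $F$ lies in the $j$th chaos. Its add-one difference $\nabla_xF=F(\xi+\delta_x)-F(\xi)$ lies in the $(j-1)$th chaos, so it is orthogonal to $F$. Also $a\int E(\nabla_xF)^2\,\nu_d(dx)=j$. By the Mecke formula,
$$E[cF^2]=a\int E(F+\nabla_xF)^2\,\nu_d(dx)=a+j.$$

Conditional Jensen, Parseval's identity in $t'$, and (10) now give
$$E_\mu c\ge\alpha E_Q[cL_{d+1}^2]=\sum_{\gamma\in\mathcal X_{d+1}}q_\gamma(a+\deg\gamma)=T_{d+1}(\alpha)\Big(a+\sum_{\tau\in\mathcal X_d}\frac{q_\tau}{1-q_\tau}\Big).$$
Letting $d\to\infty$ yields $E_\mu c\ge a+\sigma$, and likewise $E_\mu c'\ge b+\sigma$, where
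$$\sigma=1+\sum_\tau\frac{q_\tau^2}{1-q_\tau}\ge1+\frac{\alpha^2}{1-\alpha}+\frac{\alpha^4}{1-\alpha^2}+\frac{2\alpha^6}{1-\alpha^3}>1.19.$$

Put $W=e^{(c+c')/4}$. Then $E_\mu[W/L]=\alpha E_PW$, and
$$\log E_PW=m(e^{1/2}-1)+(a+b-2m)(e^{1/4}-1).$$
Jensen's inequality gives $E_\mu\log W-h\le\log\alpha+\log E_PW$. Since $\alpha\lambda=m$, this implies
$$h-\log\lambda\ge\frac\sigma2-m\Big(e^{1/2}-\frac32\Big)-(a+b-2m)\Big(e^{1/4}-\frac54\Big)-\log m.$$
We have $m\le4\alpha<1.3536$. Since $s+s'\le1+ss'$, we also have $a+b-2m\le4(1-\alpha)<2.6468$. Therefore
$$h-\log\lambda>0.595-0.2014-0.0901-0.3028>0.$$

By Lemma 4, $\Gamma<1$ on the compact set $\{2\le\lambda\le4,\ \rho=\alpha\}$. By Theorem 2(c) and compactness, there is $\varepsilon_*\in(0,0.1)$ such that $\Gamma<1$ whenever $2\le\lambda\le4$ and $\alpha\le\rho\le\alpha+\varepsilon_*$.

In the remaining cases of Theorem 1(b), either $\rho<\alpha$, or $\lambda<2$ and so $m<1$. Both give $\Gamma<1$. Theorem 2(a) completes the proof. ∎

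## 7. Large degree: proof of Theorem 1(a)

We first keep $\rho=\alpha$ and bound $h$ by an absolute constant for large $\lambda$. To do so, we split (9) into pieces with controlled fourth moments, and show that the pieces with large fourth moments carry little $L^2$ mass.

### A fourth-moment bound

For kernels $g_1,\dots,g_j$ on $\mathcal X_d^2$, define
$$B_j(g_1,\dots,g_j)=(J_j\otimes J'_j)\Big(\prod_{i=1}^jg_i(x_i,y_i)\Big),\qquad B_0=1.$$
Here $J_j$ acts on the $x$ variables and $J'_j$ on the $y$ variables. This is a bounded multilinear map on $L^2$. Put
$$[g]=\|g\|_2+m^{-1/6}\|g\|_4.$$

**Lemma 5.** If $m\ge1$, then $\|B_j(g_1,\dots,g_j)\|_4\le16^j(j!)^2\prod_i[g_i]$.

*Proof.* By truncation and Fatou's lemma, we may assume that the kernels have finite support. The moment formula for multiple Poisson integrals [7, Theorem 12.7], applied to each tree, gives
$$E_QB_j^4=\sum_{\pi,\pi'}a^{|\pi|-2j}\,b^{|\pi'|-2j}\int\prod_{(i,r)}g_i\big(x_{\pi(i,r)},y_{\pi'(i,r)}\big)\,d\nu_d^{\otimes|\pi|}\,d{\nu'_d}^{\otimes|\pi'|}.$$
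Here $\pi,\pi'$ range over the partitions of $\{1,\dots,j\}\times\{1,\dots,4\}$ that have no singleton, and no block containing two elements with the same second coordinate. The block containing $(i,r)$ is denoted $\pi(i,r)$. All blocks have size $2$, $3$ or $4$.

Apply Hölder's inequality in each $x$ variable, and then in each $y$ variable, with exponent equal to the block size. Distribute the powers of $a$ and $b$ over the $4j$ factors. A factor whose two blocks have sizes $k,k'$ then contributes
$$a^{1/k-1/2}\,b^{1/k'-1/2}\,\big\|\,\|g_i(x,y)\|_{L^k(\nu_d)}\big\|_{L^{k'}(\nu'_d)}.$$
If $k=k'=2$, this is $\|g_i\|_2$. Otherwise it is at most $m^{-1/6}\|g_i\|_4$, because $a,b\ge m\ge1$.

So each term is at most $\prod_i[g_i]^4$. There are at most $((4j)!)^2\le4^{8j}(j!)^8$ terms. ∎

### A cost function on trees

For an integer $D\ge4$ and a tree $\gamma$ with root subtrees $\beta_1,\dots,\beta_j$, define recursively
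$$S(\gamma)=(j+2)^2+\sum_{i=1}^j\kappa(\beta_i),\qquad\kappa(\gamma)=(S(\gamma)-D)_+.$$
This is a parking recursion on a tree (compare [13]). We bound its mean by cancelling second moments, as in Kingman's bound for queues [12].

**Lemma 6.** There is an absolute constant $D$ for which $\sum_\beta q_\beta S(\beta)\le D+1$.

*Proof.* In this proof, $C$ and $C_0$ denote constants independent of $d$ and $D$. We have $S(\beta)\le9|\beta|^2$. So the sums
$$x_d=\sum_{\beta\in\mathcal X_d}q_\beta\kappa(\beta),\qquad y_d=\sum_{\beta\in\mathcal X_d}q_\beta\kappa(\beta)^2$$
are finite. They are nondecreasing in $d$.

Under the Boltzmann law on $\mathcal X_{d+1}$, write $S=(N+2)^2+V$, where $N=\sum_\tau N_\tau$ and $V=\sum_\tau N_\tau\kappa(\tau)$. By (10) and $\sum_\tau q_\tau\le1$,
$$E\,2^N=\prod_\tau\frac{1-q_\tau}{1-2q_\tau}\le e^{1/(1-2\alpha)}.$$
Hence $E(N+2)^4\le C$. Also $EV\le2x_d$, and
$$\operatorname{Var}V=\sum_\tau\frac{q_\tau\kappa(\tau)^2}{(1-q_\tau)^2}\le y_d+C\sum_\tau q_\tau^2|\tau|^4\le y_d+C.$$
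The last series converges because $\alpha^2<\alpha$. By memorylessness of the geometric law,
$$E[(N+2)^2V]=\sum_\tau\kappa(\tau)\sum_{n\ge1}q_\tau^n\,E(N+n+2)^2\le Cx_d.$$
Together these bounds give $ES^2\le y_d+C_0(1+x_d)^2$.

Now $S^2\ge\kappa^2+2D\kappa$ and $T_{d+1}(\alpha)\le1$. Therefore
$$y_{d+1}+2Dx_{d+1}\le T_{d+1}(\alpha)\,ES^2\le y_d+C_0(1+x_d)^2.$$
Since $y_{d+1}\ge y_d$, we get $x_{d+1}\le C_0(1+x_d)^2/(2D)$.

Take $D\ge2C_0$. As $x_0=0$, induction gives $x_d\le1$ for all $d$. The lemma follows from $S\le D+\kappa$. ∎

Fix this $D$. Let $L_{d,k}$ be the part of the sum (9) indexed by the trees with $S(\beta)=k$. These functions are orthogonal, and Lemma 6 gives
$$\alpha\sum_kk\,\|L_{d,k}\|_2^2\le D+1.\tag{11}$$

**Lemma 7.** If $m\ge e^{6D}$, then $\sum_ke^{-k}\|L_{d,k}\|_4\le1$ for every $d$.

*Proof.* For $d=0$ the sum is $e^{-4}$. Assume the bound at depth $d$.

Put $g_0=\sum_{k\le D}L_{d,k}$ and $g_k=L_{d,D+k}$ for $k\ge1$. Thus $g_k$ collects the trees with $\kappa=k$. The induction hypothesis gives $\sum_ke^{-k}\|g_k\|_4\le e^D$. Orthogonality and Cauchy–Schwarz give
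$$\sum_ke^{-k}\|g_k\|_2\le\big(\alpha(1-e^{-2})\big)^{-1/2}<2.$$
Hence $\sum_ke^{-k}[g_k]\le3$.

A tree $\gamma$ of root degree $j$ arises from $j!/\gamma!$ ordered lists of subtrees. So (8) and (9) give the finite expansion
$$L_{d+1,k}=\sum_{j\ge0}\frac{\alpha^{j/2}}{j!}\sum_{k_1+\dots+k_j=k-(j+2)^2}B_j(g_{k_1},\dots,g_{k_j}).$$
Using Lemma 5, $48<e^4$ and $j!\le e^{j^2-j}$, we obtain
$$\sum_ke^{-k}\|L_{d+1,k}\|_4\le\sum_{j\ge0}e^{-(j+2)^2}48^jj!\le e^{-4}\sum_{j\ge0}e^{-j}<1.\qquad∎$$

### Conclusion

Set $\lambda_*=e^{8D+11}$ and let $\lambda\ge\lambda_*$. Then $m=\alpha\lambda\ge e^{6D}$.

For $x\ge0$, put $H_x=\sum_{k\le x/4}L_{d,k}$. Lemma 7 gives $\|H_x\|_4\le e^{x/4}$. Also $Q(L_d>e^x)\le\alpha^{-1}e^{-2x}$. Hence
$$\begin{aligned}
E_Q[L_d^2;\,L_d>e^x]&\le2\|L_d-H_x\|_2^2+2\|H_x\|_4^2\,Q(L_d>e^x)^{1/2}\\
&\le2\sum_{k>x/4}\|L_{d,k}\|_2^2+2\alpha^{-1/2}e^{-x/2}.
\end{aligned}$$
Integrating over $x\ge0$ and using (11) gives
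$$\alpha E_Q[L_d^2\log_+L_d]\le8(D+1)+4\sqrt\alpha<8D+11.$$
By Fatou's lemma, $h\le8D+11\le\log\lambda$. By Lemma 4, $\Gamma=1$ whenever $ss'=\alpha$ and $\lambda\ge\lambda_*$.

Now let $ss'>\alpha$. Theorem 2(b) gives
$$\Gamma(\lambda,s,s')\ge\frac{ss'}\alpha\,\Gamma(\lambda,\alpha/s',s')=\frac{ss'}\alpha>1,$$
so testing is feasible. If $ss'\le\alpha$, then $\Gamma\le\Lambda(1)=T(\rho)\le1$, so it is not. ∎

## 8. High correlation: proof of Theorem 1(c)

The condition $m>1$ is necessary because $\Gamma\le m$. For sufficiency we apply Corollary 3, using only the generation sizes $Z_k,Z'_k$ of the two trees.

**Lemma 8.** For all parameters,
$$\mathrm{KL}_d\ge\sum_{k=1}^d\frac{m^k}{2\left(\frac13+\lambda+\dots+\lambda^k\right)}.$$

*Proof.* Let $\phi(x)=x+x^2/3>-1$. Then $\log(1+\phi(x))\ge x-x^2/6$ for all real $x$, since the difference vanishes at $0$ and has derivative $x^3/(9(1+\phi(x)))$.

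Put $U_k=Z_k-aZ_{k-1}$, $U'_k=Z'_k-bZ'_{k-1}$ and $g_k=w_kU'_k$, with constants $w_k$ to be chosen. Define
$$F=\prod_{k=1}^d(1+\phi(g_k))^{Z_k}\,e^{-aZ_{k-1}\phi(g_k)}.$$
Conditioning on $t'$ and integrating one generation at a time gives $E_QF=1$. Therefore
$$\mathrm{KL}_d\ge E_P\log F\ge\sum_{k=1}^dE_P\Big[U_k\Big(g_k-\frac{g_k^2}6\Big)-\frac a2Z_{k-1}g_k^2\Big].$$

Condition on the first $k-1$ generations, including which vertices are common. Then $U_k$ and $U'_k$ each consist of a shared centered Poisson variable plus an independent centered one. The parameter of the shared variable has expectation $m^k$. Consequently,
$$E_P[U_kU'_k]=E_P[U_k(U'_k)^2]=m^k,\qquad E_P[Z_kZ'_k]=ab\,E_P[Z_{k-1}Z'_{k-1}]+m^k.$$
Since $ab=\lambda m$, it follows that
$$aE_P[Z_{k-1}(U'_k)^2]=ab\,E_P[Z_{k-1}Z'_{k-1}]=m^k(\lambda+\dots+\lambda^k).$$
The $k$th summand is thus $m^k\big[w_k-\frac12w_k^2(\frac13+\lambda+\dots+\lambda^k)\big]$. Optimizing $w_k$ proves the lemma. ∎

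Let $\rho\ge5/8$ and $\lambda>1/\rho$. For fixed $\rho$, each term in Lemma 8 increases with $\lambda$. Replacing $\lambda$ by $1/\rho\le1.6$ gives
$$\mathrm{KL}_5\ge\sum_{k=1}^5\frac1{2(\frac13+1.6+\dots+1.6^k)}>0.258+0.111+0.058+0.033+0.019=0.479.$$
Since $\log(1/\rho)\le\log1.6<0.471$, Corollary 3 shows that testing is feasible. ∎

## 9. What remains open

The constant $\lambda_*$ obtained here is effective but very large, and $\varepsilon_*$ comes from a compactness argument. Lemma 4 says exactly where Otter's threshold is attained, namely where $\alpha E_Q[L^2\log L]\le\log\lambda$. I have not shown that this condition is monotone in $\lambda$. Theorem 1(b) concerns tree tests only, and does not rule out non-local alignment algorithms.
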